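\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\tikzset{anchorbase/.style={baseline={([yshift=-0.5ex]current bounding box.center)}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ATL}{\mathbf{ATL}}
\newcommand{\essATL}{\mathbf{ATL}^{\mathrm{ess}}}
\newcommand{\reph}{\mathrm{Rep}(\h)}
\newcommand{\Kar}{\operatorname{Kar}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\Ca}{\mathrm{Ca}}
\let\phi=\varphi
\let\epsilon=\varepsilon

\newcommand{\ann}[1]{\begin{tikzpicture}[anchorbase,scale=.3]
\draw (0,0) circle (1); \draw (0,0) circle (3);
\draw[dashed] (0,-1) -- (0,-3); #1 \end{tikzpicture}}
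\newcommand{\pol}[2]{\draw[very thick,domain=0:1,samples=70,variable=\t]
plot ({#1}:{#2});}
\newcommand{\strand}[2]{\pol{#1+(#2)*\t}{1+2*\t}}

\begin{document}

\title{Extremal weight projectors and the sum of wraps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Queffelec and Wedrich proved that the affine Temperley-Lieb category modulo
essential circles is a diagrammatic model for the representations of the Cartan
subalgebra of $\sltwo$, and that its extremal weight projectors multiply like
Chebyshev polynomials of the first kind. We give a short proof. Up to a scalar,
the Cartan generator is the sum of the diagrams in which one strand wraps around
the annulus. Resolving the crossings in this sum yields one identity, from which
fullness and faithfulness follow together by induction.
\end{abstract}

\maketitle

\section{Introduction}

The character of a finite-dimensional $\sltwo$-representation is a polynomial in
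$X=t+t^{-1}$, the character of the vector representation $V$. The simple
representations $\mathrm{Sym}^m(V)$ give the Chebyshev polynomials of the second
kind. Keeping only their highest and lowest weight spaces, one finds the
Chebyshev polynomials of the first kind $L_m=t^m+t^{-m}$, which satisfy
\begin{equation}\label{eq:mult}
L_mL_n=L_{m+n}+L_{|m-n|}.
\end{equation}

In the Temperley-Lieb calculus, $\mathrm{Sym}^m(V)$ is cut out of $V^{\otimes m}$
by a Jones-Wenzl projector \cite{Wen}. Cutting out weight spaces requires more
diagrams. Queffelec and Wedrich \cite{QW1} obtained them by drawing in an annulus
and declaring the essential circle to be zero. The resulting monoidal category
$\essATL$ comes with a functor $\phi$ to the representations of the Cartan
subalgebra $\h\subset\sltwo$, and it contains recursively defined endomorphisms
$T_m$, the \emph{extremal weight projectors}. The aim of this note is a simpler
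proof of their results.

\subsection{Main results}
Starting from the definitions, we prove the three main statements of \cite{QW1}:
\begin{itemize}
\item the functor $\phi\colon\essATL\to\reph$ is fully faithful
(Theorem~\ref{thm:ff});
\item each $T_m$ is an idempotent, and $\phi(T_m)$ is the projection of
$V^{\otimes m}$ onto its weight spaces of weights $\pm m$ (Theorem~\ref{thm:T});
\item equation \eqref{eq:mult} lifts to an isomorphism
$T_m\otimes T_n\cong T_{m+n}\oplus T_{|m-n|}$ in the Karoubi envelope
(Theorem~\ref{thm:prod}).
\end{itemize}

The substance is in the first statement. Let $Z_n$ be the sum of the $n$ diagrams
in which one of $n$ strands travels once around the annulus, and let $D$ be the
rotation by one step. Resolving crossings gives
\[
\id_n=\tfrac1n D^{-1}Z_n+(\text{terms that factor through $n-2$ strands}).
\]
Now $Z_n$ kills every diagram without inner endpoints, because the two ends of
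each arc cancel. It also kills every vector of weight zero, because it acts as a
multiple of the Cartan generator. So on both sides of $\phi$, the same formula
reduces the problem from $n$ strands to $n-2$. For $n=2$ the first term on the
right is the projector $T_2$.

\subsection{Earlier proofs and related ideas}
The proof of full faithfulness in \cite{QW1} enumerates annular matchings by
means of a bijection, obtains surjectivity from an explicit vector and the action
of the symmetric group, and then compares dimensions. The sequel \cite{QW2} treats
$\mathfrak{gl}_N$, with separate arguments for fullness and faithfulness that use
eigenprojectors of the wrap and a spanning set of webs. Lacabanne, Tubbenhauer
and Vaz \cite{LTV} extend the result to Levi subalgebras using Schur-Weyl duality
for Ariki-Koike algebras. Closely related maps from link modules to spin chains
are analyzed by Morin-Duchesne and Saint-Aubin \cite{MDSA} through their
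determinants. The argument given here needs no enumeration, no normal form and no
idempotent decomposition, and it treats injectivity and surjectivity alike.

The product formula is proved in \cite{QW1} by a series of lemmas on partial
traces and on linked, nested and overlapping projectors, with a separate
calculation for $m=n$. We replace all of this by a comparison of weights. That
step is a formal consequence of the first two statements; the longer route has
the merit of exhibiting small diagrams for the isomorphisms.

Besides the definitions, we keep three short steps from \cite{QW1}, all reproved
below: relation \eqref{eq:x}, the bending of inner endpoints to the outer circle,
and the inductive step in Theorem~\ref{thm:T}. The Reidemeister calculation is
Kauffman's \cite{Kau}, and the sum over orientations in Lemma~\ref{lem:phi} is the
usual passage from loop models to vertex models \cite{BKW,MDSA}. Wraps of single
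strands are studied systematically by Mousaaid and Savage \cite{MS}. A signed sum
analogous to $Z_n$ appears in the work of Hogancamp, Rose and Wedrich \cite{HRW}
on the dotted Temperley-Lieb category, where a dot acts by a Chevalley generator.

\section{Annular diagrams and the sum of wraps}

\subsection{The affine Temperley-Lieb category}
Fix a round annulus in the plane and a radial segment in it, the \emph{seam},
which we draw dashed. A \emph{diagram} from $m$ to $n$ is a generically immersed
compact $1$-manifold with $m$ endpoints on the inner circle and $n$ on the outer
one. Endpoints avoid the seam and are numbered clockwise starting from it. All
isotopies of the annulus fix its boundary.

\begin{definition}
The category $\ATL$ has the integers $n\geq0$ as objects. The space $\ATL(m,n)$
is the $\CC$-span of the isotopy classes of diagrams from $m$ to $n$, modulo the
local relations
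\begin{equation}\label{eq:skein}
\begin{tikzpicture}[anchorbase,scale=.6]
\draw[very thick] (0,0)--(1,1); \draw[very thick] (1,0)--(0,1);
\end{tikzpicture}
\;=\;
\begin{tikzpicture}[anchorbase,scale=.6]
\draw[very thick] (0,0) to[out=45,in=-45] (0,1);
\draw[very thick] (1,0) to[out=135,in=-135] (1,1);
\end{tikzpicture}
\;+\;
\begin{tikzpicture}[anchorbase,scale=.6]
\draw[very thick] (0,0) to[out=45,in=135] (1,0);
\draw[very thick] (0,1) to[out=-45,in=-135] (1,1);
\end{tikzpicture}
\quad,\qquad
\begin{tikzpicture}[anchorbase,scale=.6]
\draw[very thick] (0,0) circle (.45);
\end{tikzpicture}
\;=\;-2.
\end{equation}
The composite $fg$ is formed by placing $g$ inside $f$.
\end{definition}

Resolving all crossings and removing contractible circles recovers the
description by crossingless diagrams used in \cite{GL,QW1}.

Write $\Cu\colon0\to2$ and $\Ca\colon2\to0$ for the cup and the cap that avoid
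the seam. Let $U_j$ be $\Cu\,\Ca$ placed on strands $j$ and $j+1$, so that
$s_j=\id+U_j$ is the crossing of these strands. The invertible \emph{rotation}
$D\colon n\to n$ takes the first strand counterclockwise across the seam to the
last position, and moves each of the others down by one position. Cups and caps
on adjacent strands, together with $D^{\pm1}$, generate $\ATL$.

From $U_1^2=-2U_1$, $U_1U_2U_1=U_1$ and $U_2U_1U_2=U_2$ we get the second and
third Reidemeister moves:
\[
s_1^2=\id,\qquad s_1s_2s_1=\id+U_1+U_2+U_1U_2+U_2U_1=s_2s_1s_2 .
\]
They have the following consequence.
\begin{itemize}
\item[$(*)$] The morphism represented by a diagram is unchanged if some of its
components are moved by an isotopy of the annulus while the others stay in place.
\end{itemize}
In particular, we may define $f\otimes g$ by drawing $f$ and $g$ in the same
annulus, with the endpoints of $f$ before those of $g$. This makes $\ATL$ a strict
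monoidal category.

The \emph{wrap} $x\colon1\to1$ is the rotation on a single strand. On $n$ strands
we put $x_j=\id_{j-1}\otimes x\otimes\id_{n-j}$. We write $c\colon0\to0$ for the
essential circle. For example, with $n=3$:
\[
D=\ann{\strand{150}{240}\strand{90}{60}\strand{30}{60}}\quad,\qquad
x_2=\ann{\strand{150}{0}\strand{90}{360}\strand{30}{0}}\quad,\qquad
c=\ann{\draw[very thick] (0,0) circle (2);}\quad.
\]

\subsection{The functor to weight modules}
Let $\reph$ be the category of finite-dimensional $\h$-modules that are sums of
integral weight spaces, that is, of finite-dimensional $\ZZ$-graded vector spaces.
The module $V$ has a basis $v_+,v_-$ of weights $+1,-1$. For a word $\epsilon$ in
the letters $\pm$ we set
$v_\epsilon=v_{\epsilon_1}\otimes\cdots\otimes v_{\epsilon_n}$. The functor $\phi$
of \cite{QW1} sends $n$ to $V^{\otimes n}$ and is prescribed on generators by
\begin{equation}\label{eq:phi}
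\begin{gathered}
\phi(\Cu)(1)=v_{+-}-v_{-+},\qquad
\phi(\Ca)(v_{\mp\pm})=\pm1,\qquad \phi(\Ca)(v_{\pm\pm})=0,\\
\phi(D)(v_\pm\otimes w)=\pm i\,w\otimes v_\pm .
\end{gathered}
\end{equation}
For completeness we check that it exists.

\begin{lemma}\label{lem:phi}
The formulas \eqref{eq:phi} define a $\CC$-linear monoidal functor
$\phi\colon\ATL\to\reph$. The map $\phi(s_j)$ exchanges the tensor factors $j$
and $j+1$, and $\phi(c)=0$.
\end{lemma}

\begin{proof}
Take a diagram $d$ in general position, with radial ends, and orient its
components. Label an endpoint $+$ if the strand there points away from the center,
and $-$ otherwise. This gives an inner word $\epsilon$ and an outer word $\delta$.
Let $p$ be the number of local extrema of the radius at which the curve runs
clockwise, and let $\ell$ be the number of counterclockwise passages through the
seam minus the number of clockwise ones. Set
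\[
\phi(d)=\sum_{\text{orientations of }d}(-1)^p\,i^{\ell}\;v_\delta v_\epsilon^* .
\]
An isotopy preserves $\ell$. It preserves the parity of $p$, since extrema appear
and disappear in pairs that are traversed in the same direction. Both $p$ and
$\ell$ are additive, so $\phi$ respects composition and tensor products. The
formula returns the weight-preserving maps \eqref{eq:phi} on the generators, the
exchange of factors on a crossing, and $i+i^{-1}=0$ on $c$. Finally, \eqref{eq:phi}
shows that $\phi(\Ca)\phi(\Cu)=-2$ and that $\id+\phi(\Cu)\phi(\Ca)$ is the
exchange of factors, so the relations \eqref{eq:skein} are respected.
\end{proof}

\subsection{The essential quotient}

\begin{definition}
The category $\essATL$ is obtained from $\ATL$ by imposing $c\otimes\id_n=0$ for
all $n\geq0$.
\end{definition}

The ideal generated by these relations consists of the morphisms
$c\otimes f=f\otimes c$. Hence $\essATL$ is monoidal, and by Lemma~\ref{lem:phi}
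we can regard $\phi$ as a monoidal functor on it. Resolving the one crossing of
$c\otimes\id_1$ gives
\begin{equation}\label{eq:x}
0\;=\;\ann{\draw[very thick] (0,0) circle (2);\strand{90}{0}}
\;=\;\ann{\strand{90}{360}}\;+\;\ann{\strand{90}{-360}}\;=\;x+x^{-1}.
\end{equation}

We now consider the \emph{sum of wraps}
\[
Z_n=x_1+\cdots+x_n\in\essATL(n,n).
\]
Since $\phi(x)v_\pm=\pm i\,v_\pm$, we have
\begin{equation}\label{eq:weight}
\phi(Z_n)\,v=ik\,v\qquad\text{for every $v\in V^{\otimes n}$ of weight $k$.}
\end{equation}
The case $k=0$ has a diagrammatic counterpart.

\begin{lemma}\label{lem:kill}
We have $Z_nf=0$ for all $f\in\essATL(0,n)$.
\end{lemma}

\begin{proof}
We may assume that $f$ is a crossingless diagram. Consider an arc of $f$, with
endpoints $j$ and $k$. Composing with $x_jx_k$ applies to this arc, and to no
other component, a full twist along the outer circle. The twist can be isotoped
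into a collar of the inner circle, which the arc does not meet:
\[
\ann{\pol{150+360*\t}{1.6+1.4*\t}\pol{30+360*\t}{1.6+1.4*\t}
\pol{30+120*\t}{1.6-.35*sin(180*\t)}}
\;=\;
\ann{\pol{30+120*\t}{3-1.6*sin(180*\t)}}\quad.
\]
Thus $x_jx_kf=f$ by $(*)$, and \eqref{eq:x} gives $x_kf=x_j^{-1}f=-x_jf$. Now sum
$(x_j+x_k)f=0$ over the arcs of $f$.
\end{proof}

\begin{lemma}\label{lem:factor}
For $n\geq2$ there are finitely many morphisms $a_r\colon n-2\to n$ and
$b_r\colon n\to n-2$ such that
\begin{equation}\label{eq:key}
\id_n=\tfrac1n D^{-1}Z_n+\sum_r a_rb_r .
\end{equation}
\end{lemma}

\begin{proof}
In $x_j$, the $j$-th strand crosses the strands before it, then the seam, and then
the strands after it. In other words,
\[
x_j=(s_j\cdots s_{n-1})\,D\,(s_1\cdots s_{j-1}).
\]
Substitute $s_k=\id+U_k$ and expand. One term is $D$. Every other term contains
some $U_k$ and so factors through $n-2$. Sum over $j$ and multiply by
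$\frac1nD^{-1}$.
\end{proof}

\begin{theorem}\label{thm:ff}
For all $m,n\geq0$, the map
$\phi\colon\essATL(m,n)\to\mathrm{Hom}_{\h}(V^{\otimes m},V^{\otimes n})$ is
bijective.
\end{theorem}

\begin{proof}
Let $\Cu_m$ and $\Ca_m$ consist of $m$ nested cups and caps. The map
$f\mapsto(f\otimes\id_m)\Cu_m$ is a bijection $\essATL(m,n)\to\essATL(0,n+m)$,
with inverse $g\mapsto(\id_n\otimes\Ca_m)(g\otimes\id_m)$. As $\phi$ is monoidal,
the same formulas give a compatible bijection in $\reph$. So we may assume $m=0$.
The map in question is then
\[
\phi_n\colon\essATL(0,n)\to W_n,\qquad f\mapsto\phi(f)(1),
\]
where $W_n\subset V^{\otimes n}$ is the space of vectors of weight zero.

For odd $n$, both sides vanish. For $n=0$, the source is spanned by the empty
diagram, which maps to $1\in\CC$. Let $n\geq2$ and suppose that $\phi_{n-2}$ is
bijective. By Lemma~\ref{lem:kill} and \eqref{eq:weight}, the first term on the
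right of \eqref{eq:key} kills every $f\in\essATL(0,n)$ and every $v\in W_n$.
Therefore
\[
f=\sum_r a_rb_rf\qquad\text{and}\qquad v=\sum_r\phi(a_r)\phi(b_r)v .
\]
If $\phi_n(f)=0$, then $\phi_{n-2}(b_rf)=0$, so all $b_rf$ vanish and $f=0$. Given
$v\in W_n$, choose $g_r$ with $\phi_{n-2}(g_r)=\phi(b_r)v\in W_{n-2}$. Then
$v=\phi_n(\sum_r a_rg_r)$.
\end{proof}

\subsection{The projectors}
We recall the definition from \cite{QW1}. On two strands, $U_0=D^{-1}U_1D$ denotes
the cap and cup that pass through the seam.

\begin{definition}
Put $T_1=\id_1$, $T_2=\id_2+\frac12(U_0+U_1)$, and
\[
T_{m+1}=(T_m\otimes\id_1)\,s_m\,(T_m\otimes\id_1)\qquad\text{for }m\geq2 .
\]
\end{definition}

\begin{theorem}\label{thm:T}
For $m\geq1$, the map $\phi(T_m)$ fixes $v_{+\cdots+}$ and $v_{-\cdots-}$ and
kills all other $v_\epsilon$. Moreover, $T_m^2=T_m$ in $\essATL$.
\end{theorem}

\begin{proof}
There is nothing to prove for $m=1$. On two strands,
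\[
\tfrac12D^{-1}Z_2=\tfrac12D^{-1}(s_1D+Ds_1)=T_2 .
\]
By \eqref{eq:weight}, $\phi(Z_2)$ kills $v_{\pm\mp}$ and multiplies $v_{\pm\pm}$
by $\pm2i$, while $\phi(D)$ multiplies $v_{\pm\pm}$ by $\pm i$. This gives the
first claim for $m=2$.

Assume it for some $m\geq2$. The recursion shows that $\phi(T_{m+1})$ kills
$v_\epsilon$ unless both words $\epsilon_1\cdots\epsilon_{m-1}\epsilon_m$ and
$\epsilon_1\cdots\epsilon_{m-1}\epsilon_{m+1}$ are constant. They share the letter
$\epsilon_1$, so this happens only when $\epsilon$ is constant, and then all three
factors fix $v_\epsilon$.

Finally, $\phi(T_m)^2=\phi(T_m)$ implies $T_m^2=T_m$ by Theorem~\ref{thm:ff}.
\end{proof}

\subsection{Products of projectors}
Let $\Kar(\essATL)$ be the additive Karoubi envelope, obtained by adjoining finite
direct sums and images of idempotents. The functor $\phi$ extends to it, sending
the object given by an idempotent $e$ to the image of $\phi(e)$. We write $\CC_k$
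for the one-dimensional module of weight $k$.

\begin{corollary}\label{cor:equiv}
The functor $\phi\colon\Kar(\essATL)\to\reph$ is a monoidal equivalence.
\end{corollary}

\begin{proof}
The extension is again monoidal and fully faithful. Each $\CC_k$ is a summand of
$V^{\otimes|k|}$, and the projection onto it lifts to an idempotent by
Theorem~\ref{thm:ff}. Every object of $\reph$ is a sum of such modules.
\end{proof}

For $m\geq1$ we view $T_m$ as an object of $\Kar(\essATL)$. In accordance with
$L_0=2$, and as in \cite{QW1}, the object $T_0$ is the sum of two copies of the
monoidal unit.

\begin{theorem}\label{thm:prod}
For all $m,n\geq0$, the objects $T_m\otimes T_n$ and $T_{m+n}\oplus T_{|m-n|}$ of
$\Kar(\essATL)$ are isomorphic.
\end{theorem}

\begin{proof}
We have $\phi(T_k)\cong\CC_k\oplus\CC_{-k}$, by Theorem~\ref{thm:T} for $k\geq1$
and by definition for $k=0$. Hence
\[
\phi(T_m\otimes T_n)\cong
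(\CC_{m+n}\oplus\CC_{-m-n})\oplus(\CC_{m-n}\oplus\CC_{n-m})
\cong\phi(T_{m+n}\oplus T_{|m-n|}),
\]
and this isomorphism lifts by Corollary~\ref{cor:equiv}.
\end{proof}

\end{document}
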